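\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\X}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\newcommand{\pa}{\operatorname{pa}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\spn}{\operatorname{span}}

\title{A graphical rule for parameter identifiability of discrete Bayesian networks with a hidden common parent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Allman, Rhodes, Stanghellini and Valtorta determined the generic number of parameter choices giving the same observable distribution for binary Bayesian networks with a hidden parent of at most four observable variables. We compute this number, over $\CC$, for every DAG, when all variables have $r$ states for any $r\ge2$. The answer is a short recursion on the graph. It yields a necessary and sufficient condition for generic identifiability of the stochastic parameters up to label swapping. For a binary hidden variable we also compute the dimension of the model for every DAG and all finite observable state spaces. Binary networks include an exceptional family, with parameterizations of degree $12$ and $14$ among others, that has no counterpart when all variables have $r\ge3$ states.
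\end{abstract}

\section{Introduction}

Suppose a population consists of $r$ unobserved classes, and that within each class the observable variables form a Bayesian network on a known directed acyclic graph (DAG) $G$. The class is then a hidden variable that is a parent of every observable one. Such a variable confounds every pair of observables. Yet, because it has finitely many states, the observable distribution may still determine all conditional probability tables up to the $r!$ relabelings of the classes. In that case it determines all causal effects among the observables too.

When $G$ has no edges, results of this kind follow from the theorem of \citet{Kruskal77}, as developed by \citet{AMR09}. \citet{Kuroki2014} treated a network with two proxies for the hidden variable. \citet{ARSV} went through all binary networks with at most four observable nodes, and showed that each parameterization is generically $k$-to-one with $k=2$, $4$ or $\infty$. They asked for graphical rules deciding identifiability in general.

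Several results apply to larger graphs. For undirected models with a binary hidden variable, \citet{SV13} characterized when the Jacobian has full rank everywhere. \citet{ACS24} found the dimension of two-component mixtures of decomposable models, which correspond to DAGs in which the parents of each node are mutually adjacent. \citet{AHHK12} and \citet{GMRS23} gave recovery algorithms for sparse graphs, by conditioning until many variables become independent and then aligning the class labels. The latter paper treats DAGs of maximum degree $\Delta$ with a number of nodes at least of order $r\Delta^4$, and allows binary observables for every $r$.

\medskip

In this paper no restriction is placed on $G$. When all variables have $r$ states, Theorem \ref{thm:degree} gives the exact degree $k$ of the parameterization, and Theorem \ref{thm:real} shows that the stochastic parameters are generically identifiable up to label swapping exactly when $k=r!$. When $r=2$, Theorem \ref{thm:defect} gives the dimension of the model for all observable state spaces, extending the two-component result of \citet{ACS24} from decomposable models to all DAGs. We do not obtain a full classification for unequal state spaces. Section \ref{sec:concl} lists what remains.

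Our starting point, marginalizing over a sink and then lifting, comes from \citet{ARSV}. The new observation is that this is useful even if the smaller model is not identifiable. The sink contributes exactly a family of linear spaces, which contain the unknown class distributions and are otherwise generic. As in the classical trisecant lemma, such spaces usually contain no further solutions. An inequality of the type introduced by Shearer \citep{CGFS86}, applied to transcendence degrees, makes this precise and isolates the one borderline family.

The results are stated in Section \ref{sec:defs}, and Section \ref{sec:sink} carries out the reduction. Section \ref{sec:spans} treats the smallest possible linear spaces, and Section \ref{sec:proofs} the general case. Stochastic constraints are the subject of Section \ref{sec:real}. No argument relies on machine computation.

\section{Discrete DAG models and the main results}\label{sec:defs}

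Let $G$ be a DAG on the set $V$ of observable nodes. The hidden variable $X_0$ has $r\ge2$ states and is a parent of every node, but is not counted as a node of $G$. \emph{Throughout, each $X_v$ has $n_v\ge r$ states.} For $A\subseteq V$ let $\X_A$ be the joint state space and $n_A=|\X_A|$, with $n_\emptyset=1$. The parameter $\theta$ consists of the distribution of $X_0$ and the conditional probability tables. It gives arrays
$$P_h(x)=P(X_0=h)\prod_{v\in V}P(x_v\mid x_{\pa(v)},h),\qquad p=P_1+\dots+P_r,$$
and is in turn a rational function of $(P_1,\dots,P_r)$.

Until Section \ref{sec:real} parameters are complex, with the usual sums equal to $1$. A point of an irreducible variety is \emph{generic} over a field if it lies in no proper subvariety defined over that field. The field is $\QQ$ unless another is named. We write $\td(a/b)$ for the transcendence degree of $\QQ(a,b)$ over $\QQ(b)$.

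\begin{defn}
A \emph{conjugate} of a generic $\theta$ is a generic $\theta'$ with the same $p$. The \emph{degree} $k(G)$ is the number of conjugates of $\theta$. The \emph{defect} $\delta(G)=\td(\theta/p)$ is the dimension of the generic fiber of $\theta\mapsto p$.
\end{defn}

The dimension of the observable model is the number of parameters minus $\delta(G)$. If $\delta(G)=0$, every preimage of $p$ is generic, and the complex parameterization is generically $k(G)$-to-one. Otherwise $k(G)=\infty$. In either case some conjugate has $\td(\theta'/\theta)=\delta(G)$. We use the same terms for other rational maps of irreducible varieties. A prime marks an object attached to $\theta'$.

Two nodes are \emph{moral neighbors} if they are adjacent or have a common child. A sink is \emph{full} if all other nodes are its parents. Suppose $G$ is nonempty and has no full sink. Choose any sink $v$ and delete it. Then delete full sinks, one at a time, for as long as there are any. Let $W$ be the set of full sinks deleted, and $K$ the remaining DAG, which may be empty. Put
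\begin{gather*}
\Pi=K\cap\pa(v),\quad N=K\smallsetminus\Pi,\quad W_1=W\cap\pa(v),\quad W_0=W\smallsetminus W_1,\\
d=r\,n_{W_1},\qquad D=n_N.
\end{gather*}
Say that $N$ \emph{dominates} if every node of $\Pi$ has a moral neighbor in $N$, computed in $K$. Let $C(K)$ be the set of nodes which, for every non-adjacent pair $a,b$ of $K$, differ from $a$ and $b$ and are an ancestor of at least one of them.

\begin{thm}\label{thm:degree}
Suppose all variables have $r$ states. If $G$ is empty or has a full sink, then $k(G)=\infty$. Otherwise:
\begin{enumerate}
\item[(a)] If $d>D$, then $k(G)=\infty$.
\item[(b)] If $d=D$, or if $d<D$ and $N$ does not dominate, then $k(G)=k(K)$.
\item[(c)] If $d<D$ and $N$ dominates, then $k(G)=\kappa^{\,n_{\Pi\cap C(K)}}$. Here $\kappa=r!$, except when $r=2$, $D=2d$, and $K$ has exactly one non-adjacent pair $\{u,y\}$. In this \emph{exceptional case},
$$\kappa=2^{\,2^{|N|+m-2}}-2m,\qquad m=|\Pi\cap\{u,y\}|.$$
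\end{enumerate}
\end{thm}

In this setting, comparing $d$ with $D$ amounts to comparing $|W_1|+1$ with $|N|$. So the rule is graphical, and it stops after at most $|V|$ reductions. Table \ref{tb:ex} gives examples.

\begin{thm}\label{thm:real}
Suppose all variables have $r$ states. The stochastic parameters are generically identifiable up to label swapping if and only if $k(G)=r!$. If $k(G)>r!$, there is a nonempty open set of positive parameters, each sharing its observable distribution with a positive parameter not obtained from it by label swapping.
\end{thm}

\begin{thm}\label{thm:defect}
Let $r=2$, with arbitrary $n_v\ge2$. Then $\delta(\emptyset)=1$, and if $v$ is a full sink then $\delta(G)=\delta(G-v)+(n_v-1)n_{V\smallsetminus v}$. In all other cases,
$$\delta(G)=\begin{cases}\delta(K)&\text{if $d<D$ and $N$ does not dominate,}\\
\max\{0,\ \delta(K)-n_\Pi(D-d)\}&\text{otherwise.}\end{cases}$$
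\end{thm}

\begin{table}[h]
\caption{Some binary models. An arrow between sets stands for all edges between them, and $v$ is the last node. Model names are those of \citet{ARSV}.}\label{tb:ex}
\begin{center}
\begin{tabular}{|l|c|l|c|}
\hline
Edges of $G$&Model&Case&$k$\\ \hline
none, on three nodes&3-0&exceptional, $m=0$&2\\
$1\to2,\ 3\to4$&4-2a&(b), then (a)&$\infty$\\
$1\to\{2,3\},\ 3\to4$&4-3b&exceptional, $m=1$&2\\
$1\to\{2,3,4\}$&4-3e&exceptional, $m=0$&4\\ \hline
$1\to\{2,3,4\}\to5$&&(b), then 4-3e&4\\
$\{1,2\}\to\{3,4\}\to5$&&(c)&2\\
$1\to2,\ \{1,2\}\to\{3,4\}\to5$&&exceptional, $m=2$&12\\
$1\to2,\ \{1,2\}\to\{3,4\},\ \{1,2,3,4\}\to5,\ \{4,5\}\to6$&&exceptional, $m=1$&14\\ \hline
\end{tabular}
\end{center}
\end{table}

For unequal state spaces, no rule can depend on the graph alone. For the DAG $\{1,2\}\to3\to4$, Theorem \ref{thm:defect} gives $\delta=\max\{0,\,2n_3+2-n_1n_2\}$. In particular, enlarging an observable state space can make the fibers infinite.

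Two elementary lemmas will be used repeatedly.

\begin{lem}\label{lem:gen}
Let $\theta$ be generic.
\begin{enumerate}
\item[(i)] If one node varies and the others are fixed, the resulting vectors $P_1,\dots,P_r$ are linearly independent.
\item[(ii)] Fix $h\ne l$ and two states $1,2$ of a node $y$. For a state $x$ of the other nodes, put
$$\chi(x)=\frac{P_h(1,x)P_l(2,x)}{P_h(2,x)P_l(1,x)}.$$
Then $\chi(x)\ne1$, and $\chi(x)\ne\chi(\tilde x)$ if $x$ and $\tilde x$ differ at a moral neighbor of $y$.
\item[(iii)] The points $[P(x_u\mid x_{\pa(u)},h)]_{h}\in\PP^{r-1}$, taken over all $u$, $x_u$ and $x_{\pa(u)}$, are jointly generic.
\end{enumerate}
\end{lem}

\begin{proof}
For (i) and (ii), one parameter value for each non-vanishing statement suffices. Product distributions give (i) and $\chi\ne1$. If $c$ is a moral neighbor of $y$, some table involves both nodes. Make all tables uniform except that one in class $l$, and let it depend generically on $x_y$, $x_c$ and its own node only. This separates $x$ from $\tilde x$ when $x_c\ne\tilde x_c$. For (iii), any $n_u\ge r$ generic vectors in $\CC^r$ can be rescaled to have sum $(1,\dots,1)$.
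\end{proof}

\begin{lem}\label{lem:sub}
The minimizers of a submodular function on the subsets of a finite set are closed under union and intersection. If the function is invariant under a transitive group, then the empty set or the whole set is a minimizer.
\end{lem}

\begin{proof}
The first claim follows from $f(A\cup B)+f(A\cap B)\le f(A)+f(B)$. The largest minimizer is therefore invariant under the group.
\end{proof}

\section{Removing a sink}\label{sec:sink}

From now on $\theta$, $P_h$ and $p$ refer to the model on $K$, which is a marginal of the model on $G$. For $t\in\X_\Pi$ define the \emph{span}
$$S_t=\spn\{P_1(\cdot,t),\dots,P_r(\cdot,t)\}\subseteq\CC^{\X_N}=\CC^D.$$
If $d\le D$, then $\dim S_t=r$ generically. In that case consider the irreducible variety of pairs $(\theta,L)$, where $L=(L_t)$ and each $L_t\supseteq S_t$ is a subspace of dimension $d$. On it define
$$F(\theta,L)=(p,L).$$

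\begin{prop}\label{prop:sink}
We have $\delta(\emptyset)=r-1$, and $\delta(G)=\delta(G-v)+(r-1)(n_v-1)n_{V\smallsetminus v}$ if $v$ is a full sink. In all other cases:
\begin{enumerate}
\item[(a)] If $d\ge D$, then $\delta(G)=\delta(K)+(r-1)n_\Pi(d-D)$.
\item[(b)] If $d\le D$, then $G$ has the same degree and defect as $F$.
\item[(c)] If $d=D$, or if $d<D$ and $N$ does not dominate, then $G$ has the same degree and defect as $K$.
\end{enumerate}
\end{prop}

\begin{proof}
The empty graph has only the class weights as parameters. For a full sink, the additional freedom at each state of $V\smallsetminus v$ is that of an $r\times n_v$ matrix with prescribed margins.

Now suppose $v$ is not full, so $N\cup W_0\ne\emptyset$. Write $Q_h$ for the class arrays on $G-v$, and $q$ for the observable distribution on $G$. The tables of $W$ amount to an arbitrary conditional distribution of $X_W$, so $Q_h$ is an arbitrary array with marginal $P_h$. For $w\in\X_{W_1}$, let $\Lambda_{t,w}\subseteq\CC^{\X_{N\cup W_0}}$ be the $r$-dimensional span of the $Q_h(\cdot,t,w)$. Then
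\begin{equation}\label{eq:sink}
q(\cdot,t,w,x_v)=\sum_hQ_h(\cdot,t,w)\,P(x_v\mid t,w,h).
\end{equation}
Since $n_v\ge r$, these vectors span $\Lambda_{t,w}$, so $q$ determines $\Lambda$. Conversely, given another basis $Q'_h(\cdot,t,w)$ of each $\Lambda_{t,w}$ with the same sum, equation \eqref{eq:sink} has a unique solution for the table of $v$, and its rows sum to $1$. Thus the fiber is described, on a dense open set, by
$$Q'_h(\cdot,t,w)\in\Lambda_{t,w},\qquad \sum_hQ_h'=\sum_hQ_h,\qquad P'\text{ lies in the fiber for }K.$$

Let $\pi_t:\bigoplus_w\Lambda_{t,w}\to\CC^D$ be marginalization over $W$. The images of the $d$ vectors $Q_h(\cdot,t,w)$ are arbitrary, subject to their sums over $w$ being the $P_h(\cdot,t)$. Hence $\pi_t$ has rank $\min\{d,D\}$. If $d\ge D$, the lifts of a given $P'$ form an affine space of dimension $(r-1)(d-D)$ for each $t$. This proves (a).

If $d\le D$, let $L_t$ be the image of $\pi_t$. Consider all tuples $(\theta,L,\Lambda,q)$ in which $(\theta,L)$ is in the domain of $F$, each $\pi_t$ is an isomorphism onto $L_t$, and $q$ has marginal $p$ and satisfies $q(\cdot,t,w,x_v)\in\Lambda_{t,w}$. These form an irreducible variety. It is birational to the parameter space of $G$, since $Q_h$ is recovered from $P_h$ by the $\pi_t^{-1}$, and then the table of $v$ from \eqref{eq:sink}. The choices of $(\Lambda,q)$ form an irreducible variety depending only on $(p,L)$, and generically $q$ determines $(p,L,\Lambda)$. So the parameterization of $G$ is birationally the base change of $F$ along a family with irreducible fibers. This proves (b).

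If $d=D$, there is no choice of $L$. Suppose instead that $y\in\Pi$ has no moral neighbor in $N$. Changing $x_y$ then only rescales each $P_h(\cdot,t)$. By Lemma \ref{lem:gen}(i), the vectors $p(\cdot,t)$ span $S_t$ as $x_y$ varies. So the irreducible variety of choices of $L$ depends only on $p$, and (c) follows by the same base change argument.
\end{proof}

This proves Theorems \ref{thm:degree} and \ref{thm:defect} except when $d<D$ and $N$ dominates. \emph{We assume these two conditions throughout Sections \ref{sec:spans} and \ref{sec:proofs}.} In particular $K$ is nonempty and has no full sink.

\section{Conjugates with the same spans}\label{sec:spans}

Let $\theta'$ be a conjugate of $\theta$ with $S'_t=S_t$ for all $t$. Then
$$P'_h(\cdot,t)=\sum_lB_t(h,l)P_l(\cdot,t),$$
where $B_t$ is invertible and has column sums $1$. If each row of $B_t$ has only one nonzero entry, it follows that $B_t$ is a permutation matrix.

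\begin{prop}\label{prop:span}
Every $B_t$ is a permutation matrix in each of these cases:
\begin{enumerate}
\item[(a)] some node of $N$ fails to be a moral neighbor of some other node of $K$;
\item[(b)] $r\ge3$ and $D\ge r^2$, or $r=2$ and $D\ge7$;
\item[(c)] all variables are binary, $D=4$, and $K$ has at least two non-adjacent pairs.
\end{enumerate}
Moreover, $\theta'$ is algebraic over $\QQ(\theta)$ whenever $r=2$ and $D\ge4$.
\end{prop}

\subsection{The first two cases}\label{subsec:ab}

\begin{proof}[Proof of Proposition \ref{prop:span}(a)]
Suppose $a\in N$ and $y$ are not moral neighbors. With all other nodes fixed, each $P_h$ and $P'_h$ is a rank one matrix in $(x_a,x_y)$. If $y\in N$, then by Lemma \ref{lem:gen}(i) the rank of $\sum_lB_t(h,l)P_l$ is the number of nonzero coefficients, and we are done.

If $y\in\Pi$, choose a moral neighbor $c\in N$ of $y$. Fix all nodes but $a,c,y$, and write $P_l=f_l(x_a,x_c)g_l(j,x_c)$, where $j=1,2$ are any two states of $y$. Let $B_1,B_2$ be the corresponding matrices. The vectors $f_l(\cdot,x_c)$ are independent. So for each $x_c$ the two nonzero vectors $\big(B_j(h,l)g_l(j,x_c)\big)_l$ are proportional. If they had two nonzero entries, the corresponding $\chi$ would not depend on $x_c$. This contradicts Lemma \ref{lem:gen}(ii).
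\end{proof}

For the rest of the proposition we may assume that (a) does not apply. Choose a sink $u$ of $K$ and a node $y$ not adjacent to it. The moral neighbors of $u$ are its parents, so $u,y\in\Pi$ and $N\subseteq\pa(u)$. Fix the nodes of $\Pi\smallsetminus\{u,y\}$. With $i$ a state of $u$, $j$ a state of $y$ and $z\in\X_N$, write
\begin{equation}\label{eq:fg}
P_l(i,j,z)=f_l(i,z)\,g_l(j,z).
\end{equation}
Here $f_l$ is the table of $u$, and $g_l$ is the marginal on $K-u$. Let $\FF$ be the algebraic closure of the field generated by the parameters of $K-u$. For any two classes and two states of $y$, the numbers $\chi(z)\in\FF$ are distinct and different from $1$, by Lemma \ref{lem:gen}(ii).

\begin{proof}[Proof of Proposition \ref{prop:span}(b)]
Fix $h$ and two states $j=1,2$. Since $P'_h(\cdot,\cdot,z)$ has rank one, there are nonzero numbers $c_z$ with
\begin{equation}\label{eq:lin}
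\sum_l\big[B_{i1}(h,l)g_l(1,z)-c_zB_{i2}(h,l)g_l(2,z)\big]f_l(i,z)=0\quad\text{for all }i,z.
\end{equation}
Let $f(i)\in(\PP^{r-1})^D$ be the tuple of points $[f_l(i,z)]_l$, and put $I_i=D(r-1)-\td(f(i)/\FF,c)$. The $f(i)$ are jointly generic over $\FF$ by Lemma \ref{lem:gen}(iii). Hence
\begin{equation}\label{eq:info}
\sum_iI_i\le\td(c/\FF)\le D.
\end{equation}

Call $i$ \emph{pure} if the rows $B_{i1}(h,\cdot)$ and $B_{i2}(h,\cdot)$ are supported on the same single index. We claim that $I_i\ge D-2r+1$ if $i$ is not pure. Up to a common scalar the two rows have $2r-1$ parameters, so the claim holds if all $D$ equations \eqref{eq:lin} for $f(i)$ are nontrivial. Suppose the equation at $z$ is trivial. Then the rows have the same support, of size at least two, and they determine a value $\chi(z)$. So there is only one such $z$. In addition, one row and $c$ determine the other row. Thus $I_i\ge(D-1)-(r-1)$, and the claim holds again.

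Suppose some $i$ is not pure, so that $I_i>1$. Then no state is pure, because a pure state would force $\td(c/\FF)\le1$. Now \eqref{eq:info} gives $(1-1/n_u)D\le2r-1$. As $n_u\ge r$, this contradicts the hypothesis.
\end{proof}

\begin{rem}
Both proofs are \emph{local}. They use $S'_t=S_t$ only at one state of $\Pi\smallsetminus\{u,y\}$ (of $\Pi\smallsetminus y$ in case (a)), and at only two states of $y$ when $y\in\Pi$. Their conclusion holds at those $t$.
\end{rem}

\subsection{Two classes and four states}

Let $r=2$. In \eqref{eq:fg}, restrict to two states $i$, two states $j$ and four states $z$. Put
$$\varphi_i=\frac{f_2(i,z)}{f_1(i,z)},\qquad\psi_j=\frac{g_2(j,z)}{g_1(j,z)},\qquad\rho_{ij}=\varphi_i\psi_j,\qquad\chi=\frac{\psi_2}{\psi_1},$$
all of which depend on $z$. The eight numbers $\varphi_i(z)$ are algebraically independent over $\FF$. We have
$$P'_1=(\alpha_{ij}+\beta_{ij}\rho_{ij})P_1,\qquad P'_2=\big(1-\alpha_{ij}+(1-\beta_{ij})\rho_{ij}\big)P_1,$$
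where $\alpha_{ij}\ne\beta_{ij}$ do not depend on $z$. Call $(\alpha,\beta)$ \emph{trivial} if it is constantly $(1,0)$ or constantly $(0,1)$.

For each $z$, both $P$ and $P'$ split the same rank two matrix into two rank one terms. Therefore
\begin{equation}\label{eq:E}
P'_1=e\,f_1g_1+\xi f_1g_2+\eta f_2g_1+(1-e)f_2g_2,\qquad \xi\eta=e(1-e),
\end{equation}
with $e,\xi,\eta$ depending on $z$ only. Comparing the two expressions gives
\begin{equation}\label{eq:star}
(e+\eta\varphi_i)+\big(\xi+(1-e)\varphi_i\big)\psi_j=\alpha_{ij}+\beta_{ij}\varphi_i\psi_j.
\end{equation}

In the next lemma, $\FF$ may be any algebraically closed field over which $\varphi$ is generic, provided it contains the $\psi_j$ for part (i) and the $g_l$ for part (ii).

\begin{lem}\label{lem:four}
(i) The pair $(\alpha,\beta)$ is algebraic over $\FF(\varphi)$.

(ii) If $n_u=2$ and $(\alpha,\beta)$ is not trivial, then $1$ and the eight numbers $g'_1(j,z)=\sum_iP'_1(i,j,z)$ are linearly independent over $\FF$.
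\end{lem}

\begin{proof}
The determinant $\det(\alpha_{ij}+\beta_{ij}\rho_{ij})$ is a linear form $H_1$ in
$$R=(1,\rho_{11},\rho_{12},\rho_{21},\rho_{22},\tau),\qquad\tau=\rho_{11}\rho_{22}=\rho_{12}\rho_{21}.$$
Its coefficients $(h_0,h_{11},h_{12},h_{21},h_{22},h_\tau)$ are
$$(\det\alpha,\ \beta_{11}\alpha_{22},\ -\beta_{12}\alpha_{21},\ -\alpha_{12}\beta_{21},\ \alpha_{11}\beta_{22},\ \det\beta).$$
As no pair $(\alpha_{ij},\beta_{ij})$ is zero, $H_1=0$ forces $\alpha=0$ or $\beta=0$. Define $H_2$ likewise from $(1-\alpha,1-\beta)$. If $H_1=H_2=0$, then $(\alpha,\beta)$ is trivial, so assume otherwise.

Both forms vanish at the four points $R(z)\in\PP^5$. These are independent generic points of smooth quadric surfaces $\Sigma_z$, which span the projective $3$-spaces
$$A_z=\{\rho_{12}=\chi(z)\rho_{11},\ \rho_{22}=\chi(z)\rho_{21}\}.$$
In particular the four points are linearly independent. At another point $R(\tilde z)$, the two equations of $A_z$ take values that form a nonzero multiple of $(\varphi_1(\tilde z),\varphi_2(\tilde z))$. Two facts follow. No nonzero form vanishes on $A_z$ and at all four points. Also, the span of the other three points meets $A_z$ in a single point $R^*_z$.

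For (ii), suppose that $\sum_z\omega_z\cdot g'_1(\cdot,z)\in\FF$ with $\omega_z\in\FF^2$. We must show that each $\omega_z$ is zero.

\smallskip
\emph{Case 1: $H_1$ and $H_2$ are multiples of one form $H\ne0$.} Each $R(z)$ lies on the curve $\Gamma_z=\Sigma_z\cap\{H=0\}$, so $\td([H]/\FF)\ge4$. The equation $H_1=H_2$ is linear in $(\alpha,\beta)$ and defines an affine space of dimension $3$, so it does not hold. Now $H_1-H_2$ always vanishes at $R_0=(1,-1,-1,-1,-1,1)$. Hence $[H]$ is generic in the $\PP^4$ of forms vanishing at $R_0$, and the $R(z)$ are independent generic points of the $\Gamma_z$ over $\FF([H])$. Since $R_0\notin A_z$, each $\Gamma_z$ is a generic plane section of $\Sigma_z$.

All coefficients of $H$ are nonzero. If one $H_h$ were zero, the other would have $h_0=0$ or $h_\tau=0$, so neither is zero. The numbers $a=\alpha_{11}\alpha_{22}$ and $b=\alpha_{12}\alpha_{21}$ satisfy
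$$a-b=h_0,\qquad h_{11}h_{22}/a-h_{12}h_{21}/b=h_\tau.$$
This leaves at most two choices for $(a,b)$. So the ratios $\beta_{ij}/\alpha_{ij}$, which equal $h_{ij}/a$ or $-h_{ij}/b$, are algebraic over $\FF([H])$. The same holds for $(1-\beta_{ij})/(1-\alpha_{ij})$. Since $\alpha_{ij}\ne\beta_{ij}$, these ratios determine $(\alpha,\beta)$. Finally, the four points and $R_0$ are linearly independent, as one sees by choosing the two coordinate points $1,\tau$ in two of the $A_z$, and points supported on $\rho_{11},\rho_{12}$ and on $\rho_{21},\rho_{22}$ in the other two. So $\varphi$ determines $[H]$, and (i) follows.

By the independence of the $R(z)$, each function $\omega_z\cdot g'_1(\cdot,z)$ is constant on $\Gamma_z$. When $n_u=2$,
$$f_1(1,z)=\frac{1-\varphi_2}{\varphi_1-\varphi_2},\qquad f_1(2,z)=\frac{\varphi_1-1}{\varphi_1-\varphi_2}.$$
The curve $\Gamma_z$ has two points with $\varphi_1=\varphi_2=x$. The two values $x$ are distinct and lie outside $\FF$. At either point, form the vectors
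$$a_i=\big(\alpha_{ij}g_1(j,z)+x\beta_{ij}g_2(j,z)\big)_j,\qquad\mu=g_1(\cdot,z)+xg_2(\cdot,z).$$
A constant function has no pole, so $\omega_z\cdot(a_1-a_2)=0$. The vanishing of $H_1$ and $H_2$ says $\det(a_1,a_2)=\det(\mu-a_1,\mu-a_2)=0$, so $a_1-a_2$ is a multiple of $\mu$. If $\omega_z\ne0$ then $\omega_z\cdot\mu\ne0$, and so $a_1=a_2$. Using both values of $x$, we find that $\alpha_{ij}$ and $\beta_{ij}$ do not depend on $i$. But then $H_1$ vanishes wherever $\varphi_1=\varphi_2$, a contradiction.

\smallskip
\emph{Case 2: $H_1$ and $H_2$ are independent.} Their common zero set is the span of the four points. It meets $A_z$ in the line through $R(z)$ and $R_z^*$. This line does not lie on $\Sigma_z$, since $R(z)$ is generic over $\FF(R^*_z)$. So $\varphi$ is algebraic over $\FF(\alpha,\beta)$. Therefore $(\alpha,\beta)\in\CC^8$ is generic over $\FF$, and (i) follows.

For each $z$, make the invertible linear change of variables
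$$Y=\big(e\psi_2-\eta,\ \xi\psi_1\psi_2+e\psi_1,\ e(\psi_2-\psi_1)\big).$$
The relation $\xi\eta=e(1-e)$ becomes
\begin{equation}\label{eq:quad}
q_z(Y)=\psi_1\psi_2Y_3,\qquad\text{where } q_z(Y)=\psi_1Y_1(Y_2+Y_3)+\psi_2Y_2(Y_3-Y_1).
\end{equation}
The forms $q_z$ are nondegenerate. No two are proportional, because the $\chi(z)$ are distinct. Eliminating $\varphi_i$ from the equations \eqref{eq:star} for $j=1,2$ gives
$$(\alpha_{i1}-\alpha_{i2})Y_1+(\beta_{i1}-\beta_{i2})Y_2+(\alpha_{i2}-\beta_{i2})Y_3=\alpha_{i2}(\beta_{i1}-1)\psi_1-\alpha_{i1}(\beta_{i2}-1)\psi_2.$$
The vector $c$ of these five coefficients defines a dominant map $\CC^4\dashrightarrow\PP^4$. Indeed, its first three entries are independent linear forms. Its derivative along $(1,1,1,1)$ and its radial derivative minus $c$ are generically independent, and are supported on the last two entries.

The equations for $i=1,2$ are thus two generic linear relations on $(Y,\psi_1,\psi_2)$, the same for every $z$. So we may write
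$$Y(z)=\psi_1(z)U_1+\psi_2(z)U_2+\lambda_z\zeta,$$
with $(U_1,U_2,\zeta)\in\CC^9$ generic over $\FF$. By \eqref{eq:quad}, $\lambda_z$ is a root of a quadratic over $\FF[U_1,U_2,\zeta]$ with leading coefficient $q_z(\zeta)$. The quadratic is irreducible, since it comes from the irreducible polynomial \eqref{eq:quad} by an invertible substitution. Its constant term is nonzero and does not involve $\zeta$.

Fix $z$, and let $\mathcal O$ be the localization of $\FF[U_1,U_2,\zeta]$ at the prime $(q_z(\zeta))$. Then $\lambda_z$ is not integral over $\mathcal O$, while the other three $\lambda_{\tilde z}$ are. Since $g'_1=(e+\eta)g_1+(\xi+1-e)g_2$, the assumed relation has the form $\sum_z\ell_z(Y(z))\in\FF$, with linear forms $\ell_z$ over $\FF$ that vanish only if $\omega_z=0$. It shows that $\ell_z(\zeta)\lambda_z$ is integral over $\mathcal O$. So $\ell_z(\zeta)$ is not a unit, and hence is divisible by $q_z(\zeta)$. Thus $\ell_z=0$.
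\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prop:span}]
The last assertion is Lemma \ref{lem:four}(i). For (c), suppose first that $y$ is the only node not adjacent to $u$. Then $K-u$ has a non-adjacent pair $a,b$, and $X_a$ and $X_b$ are independent given $X_0$ and some $X_A$. For each $x_A$, the $2\times2$ marginal matrices of $g'_1$ and $g'_2=g_1+g_2-g'_1$ in $(x_a,x_b)$ are singular. Subtracting their determinants gives an affine relation over $\FF$ among the entries of $g_1'$. Every entry that extends $x_A$ has a nonzero coefficient in it.

Suppose $(\alpha,\beta)$ is nontrivial at some state of $\Pi\smallsetminus\{u,y\}$, and choose $x_A$ compatible with that state. The other states use different rows of the table of $u$. Adjoin those rows to $\FF$ and take the algebraic closure. By Lemma \ref{lem:four}(i), this field contains the entries of $g'_1$ at the other states. The relation now contradicts Lemma \ref{lem:four}(ii).

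Suppose instead that a second node $\tilde y$ is not adjacent to $u$. Then \eqref{eq:E} holds with the same $e,\xi,\eta$ at both states of $\tilde y$. By Lemma \ref{lem:four}(i) and \eqref{eq:star}, these are algebraic over the field generated by $\varphi$ and the values of $\psi$ at $x_{\tilde y}=1$. By Lemma \ref{lem:gen}(iii), applied to the table of $\tilde y$, the values of $\psi$ at $x_{\tilde y}=2$ have a common scale that is transcendental over this field and their mutual ratios. So at $x_{\tilde y}=2$ each of the two summands on the left of \eqref{eq:star}, as a vector indexed by $z$, lies in $\spn\{\one,\varphi_i\psi_j\}$.

Taking $j=1,2$ shows that $e+\eta\varphi_i$ and $\xi/\varphi_i+1-e$ are constant in $z$. By \eqref{eq:star}, $\alpha_{ij}=\alpha_i$ and $\beta_{ij}=\beta_i$ then depend on neither $j$ nor $x_{\tilde y}$. Now
$$0=H_1(R(z))=(\psi_1-\psi_2)(\beta_1\alpha_2\varphi_1-\alpha_1\beta_2\varphi_2)$$
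for all $z$, so $\beta_1\alpha_2=\alpha_1\beta_2=0$ and $H_1=0$. Likewise $H_2=0$, and $(\alpha,\beta)$ is trivial.
\end{proof}

\subsection{Relabelings}

It remains to see which families of permutations occur. The next lemma generalizes the mechanism behind model 4-3e of \citet{ARSV}.

\begin{lem}\label{lem:relabel}
Given permutations $\sigma_t$ of the classes, the arrays $P'_h(\cdot,t)=P_{\sigma_t(h)}(\cdot,t)$ define a conjugate of $\theta$ if and only if $\sigma_t$ depends only on the coordinates of $t$ in $\Pi\cap C(K)$.
\end{lem}

\begin{proof}
Order $K$ topologically. An array with nonzero marginals factors according to $K$ exactly when the following holds for each non-adjacent pair $a<b$. Sum over the nodes after $b$ and fix all remaining nodes but $a,b$; the resulting matrix in $(x_a,x_b)$ has rank one. The nodes of $C(K)$ are among those fixed. So a relabeling depending only on them is a birational automorphism of the parameter space, and it preserves $p$.

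Conversely, let $a,b$ be non-adjacent, and let $A$ be the set of their ancestors other than $a$ and $b$. For fixed $h$ and $x_A$, the marginal matrix $M$ of $P'_h$ in $(x_a,x_b)$ has rank one. Since $\theta$ is generic, its $2\times 2$ minors vanish identically in $\theta$. Specialize to product distributions that are uniform except at $a$ and $b$. Then
$$M_{ij}=\sum_l\nu_l(i,j)f_l(i)g_l(j),$$
where the $f_l(i)$ and $g_l(j)$ may be treated as indeterminates. Here $\nu_l(i,j)$ counts the states extending $(i,j,x_A)$ at which $\sigma(h)=l$. Comparing monomials in $M_{ij}M_{\tilde\imath\tilde\jmath}=M_{i\tilde\jmath}M_{\tilde\imath j}$ shows that a single $l$ occurs in all four entries. So $\sigma$ depends only on $x_A$. Intersecting over all pairs $a,b$ finishes the proof.
\end{proof}

\section{The degree and the defect}\label{sec:proofs}

\subsection{A counting inequality}

For $T\subseteq\X_\Pi$ put $\delta_T=\td\big(\theta/p,(S_t)_{t\notin T}\big)$. Whenever any assertion of Proposition \ref{prop:span} applies, $\delta_\emptyset=0$.

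\begin{lem}\label{lem:count}
Suppose $\delta_\emptyset=0$. Then $\delta_T\le|T|\,\delta(K)/n_\Pi$ for every $T$. Let $(\theta',L)$ be a conjugate of a generic $(\theta,L)$ under $F$. Put $s_t=\dim(S_t+S'_t)-r$ and $T=\{t:s_t>0\}$. Then
\begin{equation}\label{eq:count}
\td(\theta'/\theta,L)+(D-d)\sum_{t\in T}s_t\ \le\ \td(\theta'/\theta)\ \le\ \delta_T\ \le\ \frac{|T|}{n_\Pi}\,\delta(K).
\end{equation}
\end{lem}

\begin{proof}
Transcendence degree is submodular, and hence so is $T\mapsto|T|\delta(K)/n_\Pi-\delta_T$. This function vanishes at $\emptyset$ and at $\X_\Pi$. It is invariant under permutations of the states of each node, which act transitively on $\X_\Pi$. By Lemma \ref{lem:sub} it is nonnegative.

The middle inequality holds because $\theta'$ is generic and $\QQ(\theta)$ contains $p$ and the $S'_t$ with $t\notin T$. For the first, note that $L_t\supseteq S_t+S_t'$, so
$$\td(L/\theta)=\sum_t(d-r)(D-d),\qquad\td(L/\theta,\theta')\le\sum_t(d-r-s_t)(D-d).$$
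Now compute $\td(\theta',L/\theta)$ in both orders.
\end{proof}

Let $u$ be a sink of $K$. At each state of $\pa(u)$, view $p$ as a matrix with rows indexed by $x_u$. It has rank $r$, and its ordered decompositions into $r$ rank one terms form an irreducible variety of dimension $r^2-r$. Hence
\begin{equation}\label{eq:dK}
\delta(K)\le(r^2-r)\,n_{\pa(u)}\le(1-1/r)\,n_\Pi D.
\end{equation}
Suppose all variables have $r$ states and equality holds throughout. Then exactly one node $y$ is not adjacent to $u$, and generic decompositions factor according to $K$. Every generic splitting of the marginal of $p$ on $K-u$ into $r$ summands comes from such a decomposition. So the model on $K-u$ is unconstrained, and $\{u,y\}$ is the only non-adjacent pair of $K$.

\subsection{The non-exceptional models}

\begin{proof}[Proof of Theorem \ref{thm:degree}(c), outside the exceptional case]
Here $D\ge rd$. By Propositions \ref{prop:sink}(b) and \ref{prop:span} and Lemma \ref{lem:relabel}, it suffices to show that every conjugate $(\theta',L)$ has $S'=S$. This is clear if $d=r$. So let $d>r$. Then $D\ge r^3$, and Lemma \ref{lem:count} applies.

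Suppose $T\ne\emptyset$. By \eqref{eq:dK} we have $\delta(K)\le n_\Pi(D-d)$, so equality holds everywhere in \eqref{eq:count} and \eqref{eq:dK}. Thus $s_t=1$ on $T$, $D=rd$, and $K$ has a single non-adjacent pair $\{u,y\}$. As the model is not exceptional, $r\ge3$.

The only constraint on $P_h$ is now that it have rank one in $(x_u,x_y)$, which is symmetric in $u$ and $y$. Put $Z=\X_{N\smallsetminus\{u,y\}}$. A \emph{block} is a subset of $\X_\Pi$ obtained by fixing the nodes of $\Pi\smallsetminus\{u,y\}$. It has $r^m$ elements, where $m=|\Pi\cap\{u,y\}|$. The fiber for $K$ is birationally a product of decomposition varieties, one for each block and each $z\in Z$.

Call a set $J\subseteq\X_\Pi$ \emph{tight} if $\delta_J=|J|(D-d)$. The set $T$ and the blocks are tight. By Lemma \ref{lem:sub}, tight sets are closed under intersection. We claim that no nonempty proper subset of a block is tight.

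Let $J$ be a minimal counterexample. Its translates under permutations of the states of $u$ and $y$ are equal or disjoint, so $J$ is invariant under the stabilizer of each of its elements. For $r\ge3$, two distinct point stabilizers generate the symmetric group. So $J$ cannot contain two elements differing in all $m$ coordinates. After exchanging $u$ and $y$ if necessary, we conclude that $y\in\Pi$ and $x_y$ is constant on $J$. Two states of $y$ then avoid $J$. By the remark in Section \ref{subsec:ab}, the spans outside $J$ determine $P$, up to finitely many choices, at these states and on the other blocks. The entries at one state of $y$ give the factors $f_h(\cdot,z)$, and with $p$ these give the whole block. So $\delta_J=0$, and the claim is proved.

Therefore $T$ is a union of blocks. Since $\td(\theta'/\theta)=\delta_T$, the restriction of $P'$ to those blocks is generic over $\QQ(\theta)$ in the product of their decomposition varieties. Consider the particular point of this product obtained from $P$ by exchanging classes $1,2$ at one $z_1\in Z$, and classes $1,3$ at another $z_2$. Its second and third arrays differ from $P_2$ and $P_3$ by nonzero vectors supported at $z_1$ and $z_2$ respectively. As $|N|\ge3$ and $r\ge3$, the $P_h(\cdot,t)$ remain independent away from $z_1,z_2$. So $s_t\ge2$ at this point, and hence at the generic point. This contradicts $s_t=1$.
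\end{proof}

\begin{rem}
For arbitrary $n_v\ge r$, parts (a) and (b) of Theorem \ref{thm:degree} hold unchanged. Part (c) holds with $\kappa=r!$ whenever $D>\max\{rd,6\}$. Indeed, Proposition \ref{prop:span}(b) then applies, and \eqref{eq:count} and \eqref{eq:dK} force $T=\emptyset$.
\end{rem}

\subsection{The exceptional models}

We use the transversality theorem of \citet{Kleiman74}. Let a connected complex algebraic group act transitively on a variety $M$, let $M_0\subseteq M$ be smooth of codimension $c$, and let $\mathcal Y\to M$ be a morphism with $\mathcal Y$ irreducible. Then the preimage of a generic translate of $M_0$ is empty or of codimension $c$, and it is smooth if $\mathcal Y$ is.

\begin{proof}[Proof of Theorem \ref{thm:degree}(c), in the exceptional case]
Define $Z$ and blocks as above, and put $n=|Z|=2^{|N|+m-2}$. Since $C(K)=K\smallsetminus\{u,y\}$, there are $n_{\Pi\cap C(K)}$ blocks. The equations for a fiber of $F$ separate by blocks. Take a generic array $p$, and generic subspaces $L_t\ni p(\cdot,t)$ of dimension $D/2$. We show that one block has $2^n-2m$ solutions that are parameter points. This also shows that $F$ is dominant onto such pairs $(p,L)$.

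Let $p_z$ and $\Delta_z$ be the $2\times2$ slices of $p$ and of the unknown $\Delta=P_1-P_2$. With a homogenizing coordinate $s$, the conditions $\det(p_z\pm\Delta_z)=0$ read
\begin{equation}\label{eq:Y}
\operatorname{tr}(\Delta_zp_z^{-1})=0,\qquad\det(\Delta_zp_z^{-1})=-s^2\qquad(z\in Z).
\end{equation}
They define $\mathcal Y\subset\PP^{4n}$. Its affine part is a product of $n$ smooth quadric surfaces, and its part at infinity has dimension $2n-1$. For each of the $2^m$ elements $t$ of the block, the condition $\Delta(\cdot,t)\in L_t$ consists of $2n/2^m$ linear equations. If the intersection is finite, B\'ezout's theorem says that it has length $2^n$.

Stratify $\mathcal Y$ by the set $J$ of those $t$ for which $\Delta(\cdot,t)=c_t\,p(\cdot,t)$ with a scalar $c_t$. Apply Kleiman's theorem to the map from a stratum to $\prod_{t\notin J}\PP(\CC^D/\CC p(\cdot,t))$. On the stratum $J=\emptyset$, the solutions are finite in number and simple, and they avoid any prescribed subvariety of smaller dimension. So they are parameter points. Any other stratum has no solutions if its dimension is less than $(2^m-|J|)\,2n/2^m$. For $m=0$ there is no other stratum, because the trace condition would give $\Delta=0$ and then $s=0$.

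\smallskip
\emph{Aligned points.} Call a point \emph{aligned} if, for some state $i$ of a node in $\Pi\cap\{u,y\}$, say of $u$, there is a scalar $c$ with $\Delta_z(i,\cdot)=c\,p_z(i,\cdot)$ for all $z$. By \eqref{eq:Y}, $c=\pm s$ and the other row is
$$\Delta_z(\tilde\imath,\cdot)=-c\,p_z(\tilde\imath,\cdot)+x_z\,p_z(i,\cdot),\qquad x\in\CC^n.$$
The conditions from $L$ on row $\tilde\imath$ force $x=0$. For $m=1$, this holds because an $n$-dimensional subspace of $\CC^{2n}$ not containing $p(\tilde\imath,\cdot,\cdot)$ meets $L_{\tilde\imath}$ trivially. For $m=2$, the vector $x$ must lie in two generic subspaces of dimension $n/2$ through the independent vectors $(p_z(\tilde\imath,j)/p_z(i,j))_z$, $j=1,2$.

So there are exactly $2m$ aligned solutions. In each, $P_1$ is $p$ restricted to one state of $u$ or $y$, so it has zero entries and is not generic. The tangent space to $\mathcal Y$ there consists of the arrays with rows $x_zp_z(2,\cdot)$ and $\tilde x_zp_z(1,\cdot)$. The same argument forces $x=\tilde x=0$, so these solutions are simple.

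\smallskip
\emph{Other points with $J\ne\emptyset$.} These exist only for $m=2$, and then $n\ge4$. Put $x_{ij}=\Delta_z(i,j)/p_z(i,j)$ and $\gamma_z=p_z(1,2)p_z(2,1)/(p_z(1,1)p_z(2,2))$. Equations \eqref{eq:Y} become
$$x_{11}+x_{22}=\gamma_z(x_{12}+x_{21}),\qquad x_{11}x_{22}-\gamma_zx_{12}x_{21}=(\gamma_z-1)s^2.$$
If $|J|=1$, each $\Delta_z$ lies on a curve once $s$ and $c_t$ are given. The stratum has dimension at most $n+1<3n/2$. If $|J|=2$ and the point is not aligned, $s$ and the two $c_t$ determine each $\Delta_z$ up to finitely many choices. The dimension is at most $2<n$. If $|J|\ge3$, say $J\supseteq\{11,12,21\}$, eliminating $x_{22}$ gives
$$\gamma_z\,(c_{11}c_{12}+c_{11}c_{21}-c_{12}c_{21}-s^2)+s^2-c_{11}^2=0.$$
The $\gamma_z$ are distinct, so $(c_{11}-c_{12})(c_{11}-c_{21})=0$ and the point is aligned.

Thus the intersection consists of $2^n$ simple points, of which $2m$ are discarded.
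\end{proof}

\subsection{A binary hidden variable with arbitrary observables}

\begin{proof}[Proof of Theorem \ref{thm:defect}]
A fiber of $F$ is cut from a fiber for $K$ by the $n_\Pi(D-d)$ equations $P'_1(\cdot,t)\in L_t$. So $\delta(G)$ is at least the stated value. If $\delta_\emptyset=0$, choose a conjugate with $\td(\theta'/\theta,L)=\delta(G)$. Then \eqref{eq:count} gives the reverse inequality:
$$\delta(G)\le\frac{|T|}{n_\Pi}\big(\delta(K)-n_\Pi(D-d)\big).$$

By Proposition \ref{prop:span}, only one case remains. In it $D=3$, $d=2$, and $N$ is a single ternary node that is a moral neighbor of all others. Then $\delta(G)$ is the dimension of the kernel of the differential of $\theta\mapsto(p,S)$.

Let $u$ be a sink of $K$, let $Y$ be the set of nodes not adjacent to it, and put $b=n_{\pa(u)\smallsetminus N}$. Use the notation of \eqref{eq:E}, now with $j\in\X_Y$. At each of the $b$ states of $\pa(u)\smallsetminus N$, a tangent vector to the fiber for $K$ has the form
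$$\dot P_1=-\dot P_2=\xi f_1g_2+\eta f_2g_1,\qquad\xi,\eta\in\CC^3.$$
These vectors form a subspace $\mathcal T\subseteq(\CC^3\oplus\CC^3)^b$ of dimension $\delta(K)$. It is defined by conditions on the marginal $\xi g_2+\eta g_1$, so it does not depend on $\varphi$. The spans are preserved exactly when
\begin{equation}\label{eq:tan}
\det(\one,\ \varphi_i\psi_j,\ \xi\psi_j+\eta\varphi_i)=0\quad\text{for all }i,j,
\end{equation}
where products of vectors are entrywise.

Replace $\varphi_1$ by $\epsilon\varphi_1$ and $\varphi_2$ by $\varphi_2/\epsilon$, rescale the equations, and let $\epsilon\to0$. The dimension of the kernel can only increase. The limiting equations for $i=1,2$ say that $\xi\in\spn\{1/\psi_j,\varphi_1\}$ and $\eta\in\spn\{1/\varphi_2,\psi_j\}$. The $\psi_j$ are not all proportional, so
\begin{equation}\label{eq:lines}
\xi\in\CC\varphi_1,\qquad\eta\in\CC\,(1/\varphi_2).
\end{equation}

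Suppose $n_u=n_Y=2$, so that $n_\Pi=4b$. Then \eqref{eq:lines} selects a generic line in each of the $2b$ summands $\CC^3$. Let $E_c$ be the images of these summands modulo $\mathcal T$. By the theorem of \citet{Rado42}, generic vectors, one from each $E_c$, span a space of dimension
$$\min_J\Big(\dim\sum_{c\in J}E_c+2b-|J|\Big).$$
The function minimized is submodular. It is invariant under permutations of states and under label swapping, which together act transitively on the summands. By Lemma \ref{lem:sub}, the minimum is $\min\{2b,\,6b-\delta(K)\}$. So the kernel has dimension at most $\max\{0,\,\delta(K)-4b\}$, as required.

Otherwise we show that the kernel is zero. Suppose $n_u\ge3$. Take the equations \eqref{eq:tan} for $i=3$ and two non-proportional $\psi_j$. They have rank two in $\xi$ alone, and rank two in $\eta$ alone. So they have no nonzero solution on the generic lines \eqref{eq:lines}.

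Finally suppose $n_Y\ge3$. Choose three states of one node of $Y$, or else states $(1,1)$, $(1,2)$, $(2,1)$ of two nodes, with the rest fixed. Each node of $Y$ shares a table with the ternary node, so by Lemma \ref{lem:gen}(iii) the vectors $\psi_2/\psi_1$ and $\psi_3/\psi_1$ are jointly generic. The rank of \eqref{eq:tan} is unchanged if all $\psi_j$ are multiplied, and all $\varphi_i$ divided, by one vector. We may therefore take $\psi_1,\psi_2,\psi_3$ to be generic. The system is symmetric under $(\varphi,\xi)\leftrightarrow(\psi,\eta)$, so the argument for $n_u\ge3$ applies.
\end{proof}

\section{Stochastic parameters}\label{sec:real}

A conjugate of a positive parameter need not be positive, or even real. We now show that the extra conjugates nevertheless always obstruct identifiability.

\begin{proof}[Proof of Theorem \ref{thm:real}]
If $k(G)=r!$, the generic fiber consists of label swaps. If $k(G)=\infty$, the constant rank theorem gives real fibers of positive dimension through generic positive points.

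Let $r!<k(G)<\infty$. It suffices to find one generic positive parameter with a positive conjugate that is not a label swap. Indeed, the positive parameters that have such a partner form a semialgebraic set defined over $\QQ$, and such a set has interior if it contains a generic point. We follow the recursion of Theorem \ref{thm:degree}.

In each case we produce positive $P,P'$ on $K$, not related by label swapping, and a positive table for $W_1$. We also produce invertible matrices $B_{t,w}$ with column sums $1$ such that the arrays
\begin{equation}\label{eq:lift}
P'_h(\cdot,t,w)=\sum_lB_{t,w}(h,l)P_l(\cdot,t,w)
\end{equation}
are positive and have marginals $P'_h$. This is enough. Take the conditional distributions of $X_{W_0}$ and $X_v$ to be generic and nearly uniform. The conjugate ones, obtained from the same $B_{t,w}$ and from \eqref{eq:sink}, are then nearly uniform too.

If $S'=S$, take $B_{t,w}=B_t$ and a generic, nearly uniform table for $W_1$. This handles case (c) when $\Pi\cap C(K)\ne\emptyset$, by Lemma \ref{lem:relabel}. It also handles, by induction, case (b) when $N$ does not dominate.

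\smallskip
\emph{The case $d=D$.} Take $P,P'$ from the induction. Choose $N_1\subset N$ with $|N_1|=|W_1|$, and identify $\X_{W_1}$ with $\X_{N_1}$. Let $x^w$ be $x$ with its $N_1$ coordinates replaced by $w$. For $w\ne x_{N_1}$ put $P_l(x,w)=\epsilon P_l(x^w)$, and place the remaining mass at $w=x_{N_1}$. As $\epsilon\to0$, the vector $P_l(\cdot,t,w)$ tends to the restriction of $P_l(\cdot,t)$ to the slice $x_{N_1}=w$. So $B_{t,w}$ tends to the matrix carrying $P$ to $P'$ on that slice. The entries of \eqref{eq:lift} are $P'_h(x)+o(1)$ on the slice and $\epsilon(P'_h(x^w)+o(1))$ off it. They are positive for small $\epsilon$, and remain so for nearby generic tables.

\smallskip
\emph{The exceptional case with $W_1\ne\emptyset$.} Use the same table, with $P$ generic and positive and $N_1\subseteq N\smallsetminus\{u,y\}$. At $\epsilon=0$ the equations separate by slices into exceptional systems with $d=2$. Exchanging the labels of $P$ on one slice gives a simple positive solution of this square system. By the implicit function theorem, it persists as a real solution $P'$ for small $\epsilon$ and nearby generic tables. Positivity of \eqref{eq:lift} follows as before.

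\smallskip
\emph{The exceptional case with $W_1=\emptyset$.} Here $\kappa>2$ only for $m=2$. In one block, take a positive $P$ with
$$(\rho_{ij}(z))=\begin{pmatrix}a_z&b_z\\1/b_z&1/a_z\end{pmatrix},$$
for four generic positive pairs $(a_z,b_z)$. Exchange the labels in cells $11$ and $22$. This gives a positive $P'$ with rank one slices, and with the same $p$ and $S$. Its ratios have the same form, with $a_z$ inverted.

We check that $P\mapsto(p,S)$, a map between spaces of equal dimension, is nonsingular at such points. A kernel vector has $\dot P_1=-\dot P_2=\alpha_{ij}P_1+\beta_{ij}P_2$. Put $\bar\alpha=\sum(-1)^{i+j}\alpha_{ij}$, and define $\bar\beta$ likewise. The rank conditions become
\begin{align*}
\bar\alpha+\beta_{11}a_z+\beta_{22}/a_z-\beta_{12}b_z-\beta_{21}/b_z&=0,\\
\bar\beta+\alpha_{22}a_z+\alpha_{11}/a_z-\alpha_{21}b_z-\alpha_{12}/b_z&=0.
\end{align*}
Up to scale, one relation $c_0+c_1a+c_2/a+c_3b+c_4/b=0$ holds at the four points. It fails at $\pm(1,1)$, so $c_0\ne\pm c$, where $c=c_1+c_2+c_3+c_4$. The two displayed relations are $\mu$ and $\nu$ times this one. Then $\mu c_0=\bar\alpha=\nu c$ and $\nu c_0=\bar\beta=\mu c$, so $\mu=\nu=0$. Hence every generic positive point near $P$ has a positive conjugate near $P'$.
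\end{proof}

For the models of \citet{ARSV}, the number of stochastic preimages is generically constant. This already fails with five observable nodes. The binary model $1\to\{2,3,4\}\to5$ has $k=4$, and by Theorem \ref{thm:real} all four preimages are stochastic on an open set. Up to label swapping, the extra conjugate exchanges the labels on $K$ where $x_1=2$.

Now suppose that at some state $t$ of $\{2,3,4\}$, the probability $P(X_0=1\mid x_1,t)$ is near $0.8$ for $x_1=1$ and near $0.3$ for $x_1=2$. Suppose also that $P(X_5=1\mid t,h)$ is near $1$ for $h=1$ and near $0$ for $h=2$. The conjugate must produce $P(X_5=1\mid x_1,t)\approx0.8,\ 0.3$ from class probabilities near $0.8,\ 0.7$. Its two table entries therefore differ by about $5$. On this open set only two preimages are stochastic.

\section{Conclusion}\label{sec:concl}

When a hidden variable is a parent of all observable ones and all state spaces have the same size, generic identifiability can be read from the graph. So can the number of complex solutions. When the hidden variable is binary, the dimension of the model is given by a recursion for all state spaces.

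Three questions are left open. The first concerns unequal state spaces with $n_v\ge r$, when $N$ dominates and $d<D\le\max\{rd,6\}$. There we have not determined the degree in general, nor the defect for $r\ge3$. The second concerns observables with fewer than $r$ states, for which \eqref{eq:sink} no longer reveals the spans. Already for graphs without edges, this includes the general problem of identifiability of tensor decompositions. The third concerns hidden variables that are parents of only some of the observables.

\end{document}
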